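# The overflow in the theorems of Katona and Kleitman

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n,u,h$ we determine the largest possible number of sets of size at least $h$ in a $u$-union family on $n$ points. We also prove the conjecture of Frankl and Wang that their overflow bounds extend to all families of diameter at most $u$ when $n>cu$.

## 1. Introduction

A family $\mathcal F\subset2^{[n]}$ is *$u$-union* if $|F\cup F'|\le u$ for all $F,F'\in\mathcal F$. It is *$t$-intersecting* if always $|F\cap F'|\ge t$. Write $\mathcal F^{(j)}$, $\mathcal F^{\ge j}$ and $\mathcal F^{\le j}$ for its members of size exactly, at least and at most $j$. Put
$$\mathcal S_r=\{F:|F\cap[t+2r]|\ge t+r\},\qquad \mathcal D_r=\{F:|F\setminus[u-2r]|\le r\}.$$
For $t=n-u$, complementation exchanges the two properties and, up to relabelling, these two families.

### Known results

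Katona [Ka] determined the largest $u$-union families. The main theorem of Frankl and Wang [FW] bounds the *overflow* of a $2d$-union family:
$$|\mathcal F^{\ge d+1}|\le\binom{n-2}{d-1}\quad\text{for } n\ge6d.\tag{1}$$
They also proved odd analogues and the bound
$$|\mathcal F^{\ge d}|\le\binom nd\quad\text{for } n\ge3.5d+1.\tag{2}$$

Ahlswede, Bey, Engel and Khachatrian [ABEK] conjectured that, for $2k<n+t$, some $\mathcal S_r^{\le k}$ is a largest $t$-intersecting family of sets of size at most $k$. They proved special cases and asymptotic results. Gu and Wu [GW] recently proved the conjecture throughout the range $2k<n+t$. By complementation, this determines the maximum of $|\mathcal F^{\ge h}|$ over $u$-union families for $h>u/2$. In particular it gives (1) in the sharp range $n\ge4d-1$.

Kleitman [Kl] extended Katona's theorem to families of *diameter* at most $u$, meaning $|F\triangle F'|\le u$. Stability results for his theorem appear in [F17, WL]. Frankl and Wang [FW, Section 7] conjectured the corresponding extension of their overflow bounds.

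### New results

The first theorem removes the restriction $2k<n+t$ from the Gu–Wu theorem.

**Theorem 1.** Let $n\ge t\ge1$ and let $k$ be any integer. Every $t$-intersecting $\mathcal F\subset2^{[n]}$ satisfies
$$|\mathcal F^{\le k}|\le\max_{0\le r\le(n-t)/2}|\mathcal S_r^{\le k}|.$$
Equivalently, for all $n>u\ge0$ and all $h$, the maximum of $|\mathcal F^{\ge h}|$ over $u$-union families is $\max_{0\le r\le u/2}|\mathcal D_r^{\ge h}|$.

**Corollary.** For $n>2d$, the inequality in (2) holds for all $2d$-union families if and only if it holds for $\mathcal D_0,\dots,\mathcal D_d$. In particular it holds for $n\ge\frac{26}{11}d+1$.

The second theorem proves the Frankl–Wang conjecture. Let $B_d(z)=\{F:|F\triangle z|\le d\}$. A *double ball* is $B_d(z)\cup B_d(z')$ with $|z\triangle z'|=1$.

**Theorem 2.** There is an absolute constant $c$ such that the following hold for $d\ge1$, $n\ge cd$ and $\mathcal F\subset 2^{[n]}$.

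(a) If $\mathcal F$ has diameter at most $2d$, some ball of radius $d$ contains all but at most $\binom{n-2}{d-1}$ of its members.

(b) If $\mathcal F$ has diameter at most $2d+1$, some double ball of radius $d$ contains all but at most $2\binom{n-3}{d-1}$ of its members.

Both bounds are attained by the examples in [FW, Section 7]. Our constant $c$ is large and we do not compute it.

Theorem 1 is claimed as new only for $2k\ge n+t$, although its proof does not use [GW]. The difficulty in this range is that the sequence $|\mathcal S_r^{\le k}|$ can have two separate peaks. The proofs of the two theorems are independent.

## 2. Standard facts

Let $\partial\mathcal A$ consist of the sets obtained by deleting one element from a member of $\mathcal A$. The *density* of $\mathcal A\subset\binom{[m]}a$ is $|\mathcal A|/\binom ma$. By the local LYM inequality, $\partial\mathcal A$ has density at least that of $\mathcal A$.

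We use the usual shifts $S_{ij}$, $i<j$, and the following facts [F78, F87].

* **(S1)** Simultaneous shifts preserve level sizes, inclusions, up-sets and cross $t$-intersection. Also $\partial S_{ij}\mathcal A\subset S_{ij}\partial\mathcal A$. Finitely many shifts make any finite collection of families shifted.
* **(S2)** Suppose $\mathcal A,\mathcal B$ are shifted and cross $t$-intersecting, with $t\ge1$. For all $A\in\mathcal A$, $B\in\mathcal B$ there is $s$ with $|A\cap[s]|+|B\cap[s]|\ge s+t$.
* **(S3)** A $t$-intersecting subfamily of $\binom{[n]}k$ has at most $\binom n{k-t}$ members.

For a sequence $v$ indexed by set size, write $v(\mathcal A)=\sum_{A\in\mathcal A}v_{|A|}$.

## 3. Convex families

**Lemma 3.** Let $X\subset Y\subset Z\subset[N]$ be random sets of sizes $j-1,j,j+1$. There is a random chain of the same kind, with the same laws of $X$ and of $Z$, whose entropies satisfy
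$$2H(Y)\ge H(X)+H(Z)+\log\frac{\binom Nj^2}{\binom N{j-1}\binom N{j+1}}.$$

This is a midpoint inequality in the spirit of Ollivier and Villani [OV].

*Proof.* Maximize $H(X,Y,Z)$ subject to the two given laws. Then $X,Z$ are conditionally independent given $Y$, and given $(X,Z)$ the set $Y$ is uniform on the two midpoints. Otherwise, enforcing the missing property would increase the entropy.

Write $Y=X\cup\{I\}$ and $Z=Y\cup\{J\}$. Given $X$, or given $Z$, the pair $(I,J)$ is exchangeable. Expanding $H(X,Y)$ and $H(Y,Z)$ in two ways gives
$$\begin{aligned}2H(Y)-H(X)-H(Z)&=H(I|X)-H(J|Y)+H(J|Z)-H(I|Y)\\&=[H(J|X)-H(J|X,I)]+[H(I|Z)-H(I|Z,J)].\end{aligned}$$

Suppose two variables have the same law on $s$ points and are never equal. The product law gives the off-diagonal mass at most $1-1/s$, so their mutual information is at least $\log\frac s{s-1}$. Apply this to the two brackets with $s=N-j+1$ and $s=j+1$. ∎

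A family $\mathcal X$ is *convex* if $A\subset B\subset C$ and $A,C\in\mathcal X$ imply $B\in\mathcal X$. It is *symmetric* if it is closed under complementation $T\mapsto\bar T$. We write $\overline{\mathcal Y}=\{\bar T:T\in\mathcal Y\}$.

**Lemma 4.** Let $N$ be odd, let $\mathcal Z\subset2^{[N]}$ be convex and symmetric, and put $z_j=|\mathcal Z^{(j)}|$. Let $\gamma_0\ge\dots\ge\gamma_N$ satisfy $\gamma_{N-j}=-\gamma_j$. Suppose $\gamma(\mathcal W)\le0$ for every up-set $\mathcal W$ of the poset $\mathcal Z$. Put
$$\Gamma_j=\sum_{i\le j}\gamma_iz_i,\qquad C_j=\sum_{i\le j}\gamma_i\binom Ni.$$
Then $\Gamma_j\binom Nj\le z_jC_j$ for all $j<N/2$.

*Proof.* We may assume that $\mathcal Z\ne\emptyset$ and that its lowest level $j_0$ has $\gamma_{j_0}>0$, since otherwise all $\Gamma_j$ vanish.

Direct the covering pairs of $\mathcal Z$ upwards. We have $\gamma(\mathcal Z)=0$. So the hypothesis and the max-flow min-cut theorem give a nonnegative flow with $\mathrm{out}(T)-\mathrm{in}(T)=\gamma_{|T|}$ for all $T\in\mathcal Z$. Choose such a flow minimizing $\sum_T\tau(T)^2$, where $\tau=\mathrm{in}+\mathrm{out}$. Averaging it with its reversed complement, we may assume $\mathrm{out}(T)=\mathrm{in}(\bar T)$.

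The total flow from level $j$ to level $j+1$ is $\Gamma_j$, which is positive for $j_0\le j<N-j_0$. Let $\alpha_j$ be the largest outflow on level $j$. The largest inflow is then $\beta_j=\alpha_j-\gamma_j$.

Fix $j_0<j<N-j_0$, and let $\mathcal M$ consist of the sets on level $j$ attaining these maxima. Choose $Y$ uniformly from $\mathcal M$. Choose a predecessor $X$ and a successor $Z$ in proportion to the flow. The point probabilities of $X$ are at most $\alpha_{j-1}/(|\mathcal M|\beta_j)$, and those of $Z$ are at most $\beta_{j+1}/(|\mathcal M|\alpha_j)$.

Let $(X',Y',Z')$ be the chain supplied by Lemma 3. It lies in $\mathcal Z$ by convexity. Rerouting a small amount of flow from the first random chain to the second changes $\tau$ only on level $j$. Minimality gives $\mathbb E\tau(Y')\ge\mathbb E\tau(Y)$, so $Y'\in\mathcal M$ almost surely. Hence $H(Y')\le\log|\mathcal M|$, and Lemma 3 yields
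$$\frac{\alpha_{j-1}\beta_{j+1}}{\alpha_j\beta_j}\ge\frac{\binom Nj^2}{\binom N{j-1}\binom N{j+1}}.$$

Thus $q_j=\beta_{j+1}\binom N{j+1}\big/\big(\alpha_j\binom Nj\big)$ is nondecreasing for $j_0\le j<N-j_0$. By symmetry $q_jq_{N-1-j}=1$, so $q_j\le1$ for $j<N/2$. This says
$$\alpha_{j+1}\binom N{j+1}\le\alpha_j\binom Nj+\gamma_{j+1}\binom N{j+1}.$$
Starting from $\alpha_{j_0}=\gamma_{j_0}$, we get $\alpha_j\binom Nj\le C_j$ for $j_0\le j<N/2$. Finally, $\Gamma_j\le z_j\alpha_j$. ∎

**Lemma 5.** Let $N$ be odd, $v_0\ge\dots\ge v_N\ge0$, $\gamma_j=v_j-v_{N-j}$ and $P\ge Q\ge0$. Put
$$\Delta=P\,v(\{T\subset[N]:1\in T\})-Q\,v(\{T\subset[N]:1\notin T\}).$$
For every convex symmetric $\mathcal X\subset2^{[N]}$ there are $\lambda\in[0,1]$ and an up-set $\mathcal Y$ of $\mathcal X$ with no complementary pair, such that:

(i) $P\,v(\mathcal Y)-Q\,v(\mathcal X\setminus\mathcal Y)\ge\lambda\Delta$;

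(ii) for every nonnegative nondecreasing sequence $\eta$,
$$\sum_{j<N/2}\eta_j\gamma_j|\mathcal X^{(j)}|\ge\lambda\sum_{j<N/2}\eta_j\gamma_j\binom Nj.$$

*Proof.* Choose an up-set $\mathcal Y_0$ of $\mathcal X$ maximizing $\gamma(\mathcal Y_0)$. The family $\mathcal Y_0\setminus\overline{\mathcal Y_0}$ is an up-set with the same value, so assume $\mathcal Y_0\cap\overline{\mathcal Y_0}=\emptyset$. Since $\gamma(\mathcal Y_0)\ge0$, we have $Pv(\mathcal Y_0)-Qv(\overline{\mathcal Y_0})\ge0$.

The family $\mathcal Z=\mathcal X\setminus(\mathcal Y_0\cup\overline{\mathcal Y_0})$ is convex and symmetric. If $\mathcal W$ is an up-set of $\mathcal Z$, then $\mathcal Y_0\cup\mathcal W$ is an up-set of $\mathcal X$, so $\gamma(\mathcal W)\le0$. Thus Lemma 4 applies to $\mathcal Z$.

Take $\mathcal Y=\mathcal Y_0\cup\{T\in\mathcal Z:i\in T\}$. By averaging, for some $i\in[N]$ the left side of (i) is at least $\sum_{j<N/2}c_jz_j$, where
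$$c_j=\frac{P-Q}2(v_j+v_{N-j})-\frac{P+Q}{2N}(N-2j)\gamma_j.$$
The same calculation gives $\Delta=\sum_{j<N/2}c_j\binom Nj$. If $\gamma_0=0$, take $\lambda=0$.

Otherwise let $h$ be the last index with $\gamma_h>0$, and put $\lambda=\Gamma_h/C_h\in[0,1]$. Lemma 4 gives $\Gamma_j-\Gamma_{j-1}\ge(C_j-C_{j-1})\Gamma_j/C_j$, so $\Gamma_j/C_j$ is nondecreasing for $j<N/2$. For any nondecreasing real sequence $\eta$, summation by parts gives
$$\sum_{j\le h}\eta_j\gamma_j\Big(z_j-\lambda\binom Nj\Big)=\sum_{j<h}(\eta_j-\eta_{j+1})(\Gamma_j-\lambda C_j)\ge0.$$
This proves (ii).

For (i), use this inequality with $\eta_j=c_j/\gamma_j$, which is nondecreasing for $j\le h$. For the remaining indices $h<j<N/2$ we have $c_j\ge0$, and $z_j\ge\lambda\binom Nj$ by Lemma 4. ∎

## 4. Proof of Theorem 1

We allow a real threshold $x$, through the weights
$$w_x(j)=\min\{1,\max\{0,x-j+1\}\}.$$
For an integer $k$ we have $w_k(\mathcal F)=|\mathcal F^{\le k}|$. We shall prove that, when $n=t+2R$,
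$$w_x(\mathcal F)\le\max_{0\le r\le R}w_x(\mathcal S_r)\quad\text{for all real }x\text{ and all }t\text{-intersecting }\mathcal F.\tag{3}$$

### 4.1 The other parity

Suppose $n-t$ is odd. We deduce Theorem 1 from (3) by one step of the generating-set method [AK97].

Assume $\mathcal F$ is a shifted up-set, and let $\mathcal F^0\subset\mathcal F^1\subset2^{[n-1]}$ be its sections without and with $n$. Suppose $A,B\in\mathcal F^1$ and $|A\cap B|<t$. Then neither lies in $\mathcal F^0$, $|A\cap B|=t-1$, and shiftedness forces $A\cup B=[n-1]$. Thus $|A|+|B|=n+t-2$, which is odd.

Give a $j$-set of $\mathcal F^1\setminus\mathcal F^0$ weight $w_k(j+1)$. From each pair of its levels with indices summing to $n+t-2$, add the heavier one to $\mathcal F^0$. The result $\mathcal F'\subset2^{[n-1]}$ is $t$-intersecting. Since
$$2w_{k-1/2}(j)=w_k(j)+w_k(j+1)\ge2w_k(j+1),$$
we get $w_k(\mathcal F)\le2w_{k-1/2}(\mathcal F')$. By (3) on $[n-1]$ and the same identity, this is at most $\max_r w_k(\mathcal S_r)$ on $[n]$.

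From now on $n=t+2R$.

### 4.2 Comparing the candidates

Put $s_r(x)=w_x(\mathcal S_r)$ and $\Delta_r=s_{r+1}-s_r$. For $r<R$ write
$$\ell=t+2r,\quad a=t+r,\quad M=n-\ell-2,\quad P=\binom\ell{a-1},\quad Q=\binom\ell a.$$
Then $P/Q=(t+r)/(r+1)\ge1$. Counting $\mathcal S_{r+1}\triangle\mathcal S_r$ gives
$$\Delta_r(x)=\sum_j\binom Mj\big(Pw_x(a+j+1)-Qw_x(a+j)\big).\tag{4}$$

**Lemma 6.** Suppose $\Delta_r(x)<0$. Then

(i) $\max_{q>r}s_q(x)=\max\{s_{r+1}(x),s_R(x)\}$;

(ii) $\Delta_r(y)<0$ whenever $a\le y\le x$.

*Proof.* (ii) The coefficient of $w_x(a+j)$ in (4) is $P\binom M{j-1}-Q\binom Mj$. It is negative from $j=0$ up to some index, and nonnegative afterwards. So $\Delta_r$ vanishes at $a-1$, decreases strictly, and is then nondecreasing.

(i) For any $r<R$, the sign of $\Delta_r(x)$ is that of $(t-1)E_r-(r+1)F_r$, where
$$E_r=\sum_j\binom Mjw_x(a+j+1),\qquad F_r=\sum_j\binom Mj\big(w_x(a+j)-w_x(a+j+1)\big).$$
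Let $\zeta_j=j(M-j)$. Passing from $r$ to $r+1$ or $r+2$ replaces $\binom Mj$ in these sums by $\binom{M-2}{j-1}$ or $\binom{M-4}{j-2}$. Up to positive constants, this multiplies the $j$th terms by $\zeta_j$ or $\zeta_j(\zeta_j-M+1)$. In particular $F_r=0$ implies $F_{r+1}=0$.

Put $\rho_r=E_r/F_r$. We claim that, when $F_{r+2}>0$,
$$\rho_{r+1}\ge\rho_r\ \Longrightarrow\ \rho_{r+2}-\rho_{r+1}\ge\rho_{r+1}-\rho_r.\tag{5}$$
The summand of $F_r$ is supported on two consecutive indices, here both in $[0,M]$. Let $\xi\ge\xi'$ be the values of $\zeta$ at them. Then $\xi-\xi'\le M-1$, and no $\zeta_j$ lies strictly between $\xi'$ and $\xi$. Hence, with $\sigma=\xi+\xi'-M+1$,
$$\zeta_j(\zeta_j-M+1)\ge \sigma\zeta_j-\xi\xi'.$$
At the two special indices equality holds, and the common value is at most $\xi\xi'$.

For $i=0,1,2$, let $e_i,f_i$ be the sums $E_r,F_r$ with multipliers $1$, $\zeta_j$, $\zeta_j(\zeta_j-M+1)$ respectively. Then $e_i/f_i=\rho_{r+i}$, and
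$$e_2\ge\sigma e_1-\xi\xi'e_0,\qquad f_2=\sigma f_1-\xi\xi'f_0\le\xi\xi'f_0.$$
So $f_2(\rho_{r+2}-\rho_{r+1})\ge\xi\xi'f_0(\rho_{r+1}-\rho_r)$, which proves (5).

Now suppose $\Delta_q(x)<0\le\Delta_{q+1}(x)$. Either $F_{q+1}=0$, or $(t-1)(\rho_{q+1}-\rho_q)>1$. In the latter case (5) keeps the increments this large for as long as $F$ is positive. Either way, all later differences $\Delta$ are nonnegative. So the indices of negative differences form an interval, which gives (i). ∎

### 4.3 Pushing and pulling

We use a form of the pushing–pulling method of Ahlswede and Khachatrian [AK99].

For $0\le\ell\le n$, an *$\ell$-system* is a sequence $(\mathcal V_h)_{h\in\mathbb Z}$ of up-sets in $2^{[\ell+1,n]}$ such that

* $\mathcal V_h\cup\partial\mathcal V_h\subset\mathcal V_{h+1}$ for all $h$;
* $\mathcal V_h$ and $\mathcal V_{h'}$ are cross-intersecting whenever $h+h'=\ell+t-1$.

Its *family* is $\{G\cup T:G\subset[\ell],\ T\in\mathcal V_{|G|}\}$. Every $t$-intersecting $\mathcal F$ is contained in the family of the $0$-system
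$$\mathcal V_h=\{T:|F\setminus T|\le h\text{ for some }F\in\mathcal F\}.$$
By (S1), a system can be made shifted without changing the level sizes of its family.

Fix a weight $w=w_y$ and a shifted $\ell$-system with $\ell<n$. On $[\ell+2,n]$ define
$$\mathcal L_h=\{T:T\cup\{\ell+1\}\in\mathcal V_{h-1}\}\ \subset\ \mathcal U_h=\{T:T\in\mathcal V_h\}.$$
Of the $h$-subsets of $[\ell+1]$, exactly $\binom\ell{h-1}$ have section $\mathcal L_h$ in the family, and $\binom\ell h$ have section $\mathcal U_h$.

Since $\mathcal V_h$ is a shifted up-set, $\mathcal U_h\cup\partial\mathcal U_h\subset\mathcal L_{h+1}$. So any up-sets with $\mathcal L_h\subset\mathcal V'_h\subset\mathcal U_h$ satisfy the first condition for an $(\ell+1)$-system. Also $\mathcal U_h$ and $\mathcal L_{h'}$ are cross-intersecting when $h+h'=\ell+t$.

For each such pair with $h<h'$, choose $(\mathcal V'_h,\mathcal V'_{h'})$ to be $(\mathcal U_h,\mathcal L_{h'})$ or $(\mathcal L_h,\mathcal U_{h'})$. With $g_h=\sum_{T\in\mathcal U_h\setminus\mathcal L_h}w(h+|T|)$, the two changes in weight are
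$$\binom\ell{h-1}g_h-\binom\ell{h'}g_{h'}\qquad\text{and}\qquad\binom\ell{h'-1}g_{h'}-\binom\ell hg_h.$$
If both were negative, we would have $t\le h,h'\le\ell$ and $\binom\ell{h-1}\binom\ell{h'-1}<\binom\ell h\binom\ell{h'}$. This means $hh'<(h-t+1)(h'-t+1)$, which is false. So one choice loses no weight.

There remains the central index $a=(\ell+t)/2$, when it is an integer. There $\mathcal V'_a$ must be intersecting. If $\ell<t$, then $\binom\ell a=0$ and $\mathcal V'_a=\mathcal L_a$ loses nothing. Thus **weight can be lost only at the steps $\ell=t+2r$ with $r\ge0$.**

At such a step, first enlarge $\mathcal V_h$, for every $h\ge a$, to $\{T:\bar T\notin\mathcal V_{2a-1-h}\}$. The result is still a shifted system. Now $\mathcal U_a=\{T:\bar T\notin\mathcal L_a\}$, so
$$\mathcal X=\mathcal U_a\setminus\mathcal L_a$$
is convex and symmetric on $N=n-\ell-1$ points, and $N$ is odd.

Apply Lemma 5 with $v_j=w_y(a+j)$ and with $P,Q$ as in §4.2. By (4), the quantity $\Delta$ in that lemma is $\Delta_r(y)$. Take $\mathcal V'_a=\mathcal L_a\cup\mathcal Y$. This up-set has no complementary pair, so it is intersecting. The change in weight at the central index is
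$$Pv(\mathcal Y)-Qv(\mathcal X\setminus\mathcal Y)\ge\lambda\Delta_r(y).\tag{6}$$

### 4.4 The induction

We prove by downward induction on $r$ that the family $\mathcal F$ of any $(t+2r)$-system satisfies
$$w_x(\mathcal F)\le\max_{r\le q\le R}s_q(x)\quad\text{for every real }x.$$
By §4.3, the case $r=0$ gives (3).

For $r=R$ the ground set of the system is empty. Since $\mathcal V_{t+R-1}\subset\mathcal V_{t+R}$ are cross-intersecting, the former is empty. Hence $\mathcal F\subset\mathcal S_R$.

Let $r<R$. Assume the system is shifted and enlarged as above. Two steps of §4.3, with (6) and the induction hypothesis, give for each real $y$
$$w_y(\mathcal F)\le\max_{q>r}s_q(y)-\lambda\Delta_r(y),\tag{7}$$
where $\lambda=\lambda(y)\in[0,1]$ comes from Lemma 5.

If $\Delta_r(x)\ge0$, take $y=x$ and we are done. If $\Delta_r(x)<0$ and $s_{r+1}(x)\ge s_R(x)$, then (7) and Lemma 6(i) give $w_x(\mathcal F)\le s_r(x)$.

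It remains to treat the case
$$\Delta_r(x)<0,\qquad s_{r+1}(x)<s_R(x).$$
Here we lower the threshold. Put $b=t+R$, so that $\mathcal S_R$ consists of all sets of size at least $b$. As $s_R(b-1)=0$, continuity gives $y\in[b-1,x)$ with $s_{r+1}(y)=s_R(y)$. By both parts of Lemma 6, (7) becomes
$$w_y(\mathcal F)\le(1-\lambda)s_R(y)+\lambda s_r(y).\tag{8}$$

Put $\omega=w_x-w_y\ge0$, which is supported on sizes at least $b$. We claim that, with the same $\lambda$,
$$\omega(\mathcal F)\le(1-\lambda)\,\omega(\mathcal S_R)+\lambda\,\omega(\mathcal S_r).\tag{9}$$
Adding (8) and (9) then completes the induction.

Note that $b=a+(N+1)/2$, and that $\mathcal S_r$ contains all sets of size greater than $a+N$. For $N/2<K\le N$, the number of $(a+K)$-sets missing from $\mathcal S_r$ is
$$m_K=\sum_{i\ge1}\binom\ell{a-i}\binom{N+1}{K+i}.$$
By local LYM, the density of $\mathcal V_{a-i}^{(K+i)}$ is at most that of $\mathcal V_{a-1}^{(K+1)}$. The latter is at most the density of $\mathcal L_a^{(K)}$, because the first element of a shifted family has the largest degree. That density is at most $1-|\mathcal X^{(K)}|/\binom NK$. Hence $\mathcal F$ misses at least $m_K|\mathcal X^{(K)}|/\binom NK$ sets of size $a+K$.

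Put $j=N-K$. Since $a+j\le b-1\le y$, we have $\gamma_j=1-w_y(a+K)$. Write $\omega(a+K)=\theta_K\gamma_j$, with $\theta_K=1$ when $\gamma_j=0$. As $K$ increases, $\theta_K$ equals $1$, then takes at most one fractional value, and then equals $0$.

The ratio $m_K/\binom NK$ is also nonincreasing in $K$, by log-concavity of binomial coefficients. So $\eta_j=\theta_Km_K/\binom NK$ is nonnegative and nondecreasing in $j$. Using $|\mathcal X^{(K)}|=|\mathcal X^{(j)}|$ and Lemma 5(ii),
$$\omega(\mathcal S_R)-\omega(\mathcal F)\ge\sum_{j<N/2}\eta_j\gamma_j|\mathcal X^{(j)}|\ge\lambda\sum_K\omega(a+K)m_K=\lambda\big(\omega(\mathcal S_R)-\omega(\mathcal S_r)\big).$$
This is (9), and Theorem 1 is proved. ∎

*Proof of the Corollary.* The first assertion is Theorem 1. For the second take $t=n-2d$, $R=d$ and $x=t+d$. With $i=d-r-1$ we have $E_r=\sum_{j\le i}\binom{2i}j$ and $F_r=\binom{2i}{i+1}$.

For $i=1,2,3$ the ratio $E_r/F_r$ equals $3,\ 11/4,\ 14/5$. By (5), a failure to increase at a larger $i$ would propagate back and contradict $11/4<14/5$. So $E_r\ge\frac{11}4F_r$ always. If $t-1\ge4d/11$, every $\Delta_r$ is therefore nonnegative, and the maximum is $s_d=\binom nd$. ∎

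## 5. Proof of Theorem 2

Part (a) follows from (b), applied on $[n+1]$ to $\{F,\ F\cup\{n+1\}:F\in\mathcal F\}$. Indeed, the two sections of a double ball at the coordinate $n+1$ are $B_d(z)\cup B_d(z')$ and $B_d(z)\cap B_d(z')$ for some equal or adjacent $z,z'\subset[n]$. So (b) gives
$$|\mathcal F\setminus B_d(z)|+|\mathcal F\setminus B_d(z')|\le2\binom{n-2}{d-1}.$$

We now prove (b). Put
$$p=d/n,\qquad D=\binom n{d-1}.$$
Throughout, $p$ is sufficiently small. Asymptotic notation refers to $p\to0$, uniformly in $d\ge1$. We have $|B_{d-2}(z)|=o(D)$, and for $i\ge0$,
$$\binom n{d-1+i}\le p^{-i}D,\qquad\binom n{d-1-i}\le(2p)^iD.$$

### 5.1 Two lemmas on shifting

**Lemma 7.** Fix an integer $q\ge0$. Let $n/2\le m\le n$ and $a,b=d+O(1)$. Let $\mathcal A\subset\binom{[m]}a$ and $\mathcal B\subset2^{[m]}$ satisfy $|A\triangle B|\le a+b$ for all $A\in\mathcal A$, $B\in\mathcal B$.

(i) If $\mathcal A$ has density at least $p^q$, then $|\mathcal B^{\ge b+2q+1}|=o(D)$.

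(ii) If $\mathcal A$ has density at least $1/2$, then $|\mathcal B^{\ge b+1}|\le o(1)\big(\binom ma-|\mathcal A|\big)$.

*Proof.* By (S1), applied level by level, assume both families are shifted. Let $L$ be a large constant. Call an $a$-set $A$ *$r$-sparse* if
$$|A\cap[s]|\le q+\max(s-r,0)/L\quad\text{for all }s.$$
A set that is not $0$-sparse has at least $q+i$ elements in $[Li]$ for some $i\ge1$. Such sets have density at most $\sum_{i\ge1}2^{Li}(a/m)^{q+i}=O(p^{q+1})$.

Suppose $\mathcal A$ contains an $r$-sparse set. Let $B\in\mathcal B$ have size $b+2q+i$ with $i\ge1$. Every member of this level meets every member of $\mathcal A$ in at least $q+i/2$ points. By (S2), some $s$ satisfies
$$|[s]\setminus B|+i/2\le(s-r)/L.$$
Hence $s\ge r+L/2$, and for $L$ large enough,
$$|B\setminus[s]|\le b+2q-s+2s/L\le a-s/2.$$
Counting the choices of $B\cap[s]$ and $B\setminus[s]$ gives
$$|\mathcal B^{\ge b+2q+1}|\le\sum_{s\ge r+L/2}2^s\sum_{j\le a-s/2}\binom mj\le4\Big(\frac{8a}m\Big)^{r/2+L/4}\binom ma.\tag{10}$$
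The left side is zero if $r\ge2a$.

In (i), $\mathcal A$ contains a $0$-sparse set, and (10) is $o(D)$ for large $L$.

In (ii), take $q=0$. Let $r\in[0,2a]$ be the largest integer such that $\mathcal A$ contains an $r$-sparse set. We may assume $r<2a$. Then $\mathcal A$ misses all $(r+1)$-sparse sets. These are translates of the $0$-sparse subsets of $[m-r-1]$, so they number at least $\frac12\binom{m-r-1}a\ge2^{-r-2}\binom ma$. Compare this with (10). ∎

The *frequency* of an element in a family is the proportion of members containing it. The next proof uses Frankl and Wang's technique of shifting subject to a degree bound, in a form close to [Z, Lemma 3.1].

**Lemma 8.** Let $\mathcal A\subset\binom{[n]}a$ and $\mathcal B\subset\binom{[n]}b$, with $a,b\le d+12$. Suppose both have density at least $p^{14}$ and all frequencies at most $1/30$. Then some $A\in\mathcal A$ and $B\in\mathcal B$ are disjoint.

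*Proof.* Take a counterexample minimizing the sum of all elements of all members. Let $U$ consist of the elements with frequency above $1/60$ in either family. A simultaneous shift between two elements outside $U$ preserves the hypotheses. So both families are shifted on $[n]\setminus U$.

For any $W$ of bounded size, the sets with at least $15$ elements in $W$ have density $O(p^{15})$. They form a proportion $o(1)$ of either family. Thus the frequencies in $W$ sum to at most $14+o(1)$ in each family. Taking $|W|=900$ shows that $|U|<1800$.

Let $J$ consist of $U$ and the first $28$ elements outside $U$. Call a member *good* if it has at most $14$ elements in $J$ and, for every $s\ge29$, contains at most half of the first $s$ elements outside $U$. Since $\sum_{s\ge29}2^sO(p)^{(s+1)/2}=O(p^{15})$, all but a proportion $o(1)$ of each family is good.

Pick a good $A\in\mathcal A$. As $14/30<1$, there is a good $B\in\mathcal B$ disjoint from $A\cap J$. The sections of the two families with traces $A\cap U$ and $B\cap U$ on $U$ are shifted and cross-intersecting. But for every $s$, the first $s$ elements outside $U$ contain at most $s$ elements of $A$ and $B$, counted with multiplicity. This contradicts (S2). ∎

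### 5.2 Approximation by a set of diameter three

**Proposition 9.** Suppose $\mathcal F$ has diameter at most $2d+1$ and $|\mathcal F|\ge D$. Then there is $X\subset2^{[n]}$ of diameter at most $3$ with
$$\Big|\mathcal F\setminus\bigcup_{x\in X}B_{d-1}(x)\Big|\le D/10.$$

*Proof.* Call a family *centred* if at least half of it lies in one ball of radius $d+3$.

First suppose $\mathcal F$ is centred, and translate the centre to $\emptyset$. Some level $a\in[d-1,d+3]$ of $\mathcal F$ has at least $D/11$ members, hence density at least $p^5$. Apply Lemma 7(i) with $q=5$ and $b=2d+1-a$. It follows that all but $o(D)$ members have size in $[d-1,d+12]$.

On each of these $14$ levels we run a peeling procedure, as in the spread approximations of [KZ]. While the remaining part $\mathcal G$ of the level has at least $D/200$ members, choose $C$ maximizing $60^{|C|}|\mathcal G(C)|$, where
$$\mathcal G(C)=\{G\setminus C:C\subset G\in\mathcal G\}.$$
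Record $C$, the link $\mathcal G(C)$ and the size $e$ of its members. Then delete from $\mathcal G$ all sets containing $C$. They lie in $B_e(C)$.

By maximality, the link has frequencies at most $1/60$ and size at least $60^{-|C|}D/200$. If $e=d-1-i$ with $i\ge1$, then $|C|\le13+i$, while the link has at most $(2p)^iD$ members. This is impossible for small $p$. So $e\ge d-1$ and $|C|\le13$.

Take two records $(C,e)$ and $(C',e')$, possibly the same. Remove from their links the sets meeting $C\cup C'$. At least half of each link remains, so Lemma 8 gives a disjoint pair. Consequently
$$|C\triangle C'|+e+e'\le2d+1.$$
Hence the union $X$ of the balls $B_{e-d+1}(C)$ has diameter at most $3$. The balls $B_{d-1}(x)$, $x\in X$, cover all deleted sets. At most $14D/200+o(D)\le D/10$ members are left. This settles the centred case. Note that at least $9/10$ of $\mathcal F$ then lies in $B_{d+2}(x)$, for any $x\in X$.

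It remains to show that every such $\mathcal F$ is centred. Kleitman's down-shifts [Kl] give a sequence $\mathcal F=\mathcal F_0,\dots,\mathcal F_T$ of families of equal size and diameter at most $2d+1$. Each step moves every member by distance at most one, and $\mathcal F_T$ is a $(2d+1)$-union down-set.

By (S3), $|\mathcal F_T^{(k)}|\le\binom n{2d+1-k}$ for $k>d$, so $\mathcal F_T$ is centred. If $\mathcal F_{i+1}$ is centred, we have just shown that $9/10$ of it lies in a ball of radius $d+2$. So $\mathcal F_i$ is centred too. ∎

### 5.3 Sets of diameter three

For $X\subset2^{[n]}$, let $\kappa(X)$ be the least number of its points outside a double ball of radius one. Such a double ball equals $N(z)\cup N(z')$ with $z,z'$ adjacent, where $N(z)$ is the set of neighbours of $z$.

**Lemma 10.** If $X$ has diameter at most $3$ and $\kappa(X)\ge2$, then $X$ consists of eight points of a four-dimensional subcube.

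*Proof.* Let $X_0,X_1$ be the parity classes of $X$. Within a class all distances equal $2$. After translating one of its points to $\emptyset$, the others form a star or a triangle of $2$-sets. So each class either lies in some $N(z)$ or is a full parity class of a three-dimensional subcube.

*Case 1: $X_0\subset N(z_0)$ and $X_1\subset N(z_1)$.* Both classes are nonempty, since $\kappa(X)\ge2$. Choose the centres so that $W=z_0\triangle z_1$ is smallest. Then $|W|\in\{3,5\}$. Write
$$X_0=\{z_0\triangle\{i\}:i\in I\},\qquad X_1=\{z_1\triangle\{j\}:j\in J\}.$$
For a pair $E\subset W$, replacing $z_1$ by $z_1\triangle E$ shortens $W$ by two and uncovers exactly $|J\setminus E|$ points. The same holds for $z_0$ and $I$.

If $|W|=5$, the diameter bound makes $I,J$ disjoint subsets of $W$. One of them lies in a pair, contradicting minimality.

So $|W|=3$, and $|I\setminus E|,|J\setminus E|\ge2$ for every pair $E\subset W$. In particular $I\setminus W$ and $J\setminus W$ are nonempty. The diameter bound forces them to be the same singleton $\{y\}$. Then $I=J=W\cup\{y\}$, as required.

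*Case 2: up to symmetry, $X_0$ consists of the even subsets of $[3]$.* Every odd subset of $[3]$ is adjacent to three points of $X_0$. Every even subset of $[4]$ is adjacent to an odd subset of $[3]$. Since $\kappa(X)\ge2$, no even $z\subset[4]$ has $X_1\subset N(z)$.

By the diameter bound, a point of $X_1$ is an odd subset of $[3]$ or has the form $x\cup\{i\}$ with $x\in X_0$ and $i>3$. If two values of $i$ occur, the distances within $X_1$ force $X_1\subset N(x)$ for a single $x\in X_0$, which is excluded. So we may assume $X\subset2^{[4]}$. Any set of at most three points of $X_1$ has a common neighbour in $2^{[4]}$. Hence $|X_1|=4$. ∎

### 5.4 The exact bound

Suppose every double ball of radius $d$ misses more than $2\binom{n-3}{d-1}=(2-o(1))D$ members of $\mathcal F$. Take $X$ from Proposition 9. If $\kappa(X)\le1$, some double ball misses at most $(1+o(1))D+D/10$ members, a contradiction.

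So $\kappa(X)\ge2$. By Lemma 10 we may assume that $X\subset2^{[4]}$ contains exactly one point of each antipodal pair. We need two observations about each $x\in X$.

1. *Some point of $X$ is at distance $3$ from $x$.* Otherwise $X$ consists of $B_1(x)$ and three points at distance $2$ from $x$. Two of these three are adjacent to the same neighbour of $x$, giving $\kappa(X)\le1$.

2. *Some double ball of radius one, with both centres in $2^{[4]}$, misses $x$ and exactly one other point of $X$.* To see this, apply Lemma 10 to the seven points of $X\setminus\{x\}$. The resulting double ball covers six points of $X$. With a centre outside $2^{[4]}$ it could cover at most five.

Let $\mathcal K_x$ be the double ball of radius $d$ with the centres from observation 2. Put
$$\mathcal A_x=\Big\{T\in\binom{[5,n]}{d-1}:x\cup T\in\mathcal F\Big\}.$$
We have $|\mathcal F\cap B_{d-1}(x)|=|\mathcal A_x|+o(D)$, and so
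$$(2-o(1))D\le|\mathcal F\setminus\mathcal K_x|\le|\mathcal A_x|+(1+o(1))D+D/10.$$
Thus every $\mathcal A_x$ has density at least $1/2$. Let
$$\mu=\max_{x\in X}\Big(\binom{n-4}{d-1}-|\mathcal A_x|\Big).$$

For $y\subset[4]$ put $b(y)=d-1$ if $y\in X$, and $b(y)=d-2$ otherwise. Define
$$\mathcal T=\{y\cup T:y\subset[4],\ T\subset[5,n],\ |T|\le b(y)\}.$$
Given $y$, choose $x\in X$ at distance $3$ from $y$ if $y\in X$, and at distance $4$ otherwise. Whenever $y\cup T\in\mathcal F$ and $A\in\mathcal A_x$, the diameter bound gives $|A\triangle T|\le(d-1)+b(y)$. Lemma 7(ii), summed over the $16$ choices of $y$, yields
$$|\mathcal F\setminus\mathcal T|\le o(1)\mu\le\mu.$$

Finally, take $x$ attaining $\mu$. A set $y\cup T\in\mathcal T$ lies outside $\mathcal K_x$ in exactly two situations:

* $|T|=d-1$, and $y$ is one of the two missed points of $X$;
* $|T|=d-2$, and $y$ is one of the two points of $2^{[4]}$ at distance $3$ from the pair of centres.

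Therefore
$$|\mathcal T\setminus\mathcal K_x|=2\binom{n-4}{d-1}+2\binom{n-4}{d-2}=2\binom{n-3}{d-1}.$$
At least $\mu$ of these sets, with $y=x$, are absent from $\mathcal F$. Hence
$$|\mathcal F\setminus\mathcal K_x|\le2\binom{n-3}{d-1}-\mu+|\mathcal F\setminus\mathcal T|\le2\binom{n-3}{d-1}.$$
This contradiction proves Theorem 2. ∎

## References

[ABEK] R. Ahlswede, C. Bey, K. Engel, L. H. Khachatrian, The $t$-intersection problem in the truncated Boolean lattice, *European J. Combin.* 23 (2002), 471–487.

[AK97] R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997), 125–136.

[AK99] R. Ahlswede, L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, *Combinatorica* 19 (1999).

[F78] P. Frankl, The Erdős–Ko–Rado theorem is true for $n=ckt$, *Proc. Fifth Hungarian Colloq. on Combinatorics* (1978), 365–375.

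[F87] P. Frankl, The shifting technique in extremal set theory, *Surveys in Combinatorics* (1987).

[F17] P. Frankl, A stability result for families with fixed diameter, *Combin. Probab. Comput.* 26 (2017).

[FW] P. Frankl, J. Wang, The overflow in the Katona Theorem, arXiv:2506.05704.

[GW] J. Gu, B. Wu, Extremal $t$-intersecting families in the truncated Boolean lattice, arXiv:2611.25346.

[Ka] G. O. H. Katona, Intersection theorems for systems of finite sets, *Acta Math. Acad. Sci. Hungar.* 15 (1964).

[Kl] D. J. Kleitman, On a combinatorial conjecture of Erdős, *J. Combin. Theory* 1 (1966).

[KZ] A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems, *Adv. Math.* 445 (2024).

[OV] Y. Ollivier, C. Villani, A curved Brunn–Minkowski inequality on the discrete hypercube, *SIAM J. Discrete Math.* 26 (2012).

[WL] Y. Wu, Y. Li, L. Feng, J. Liu, G. Yu, Stabilities of the Kleitman diameter theorem, arXiv:2411.08325.

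[Z] L. Zhang, Maximum diversity of intersecting families, arXiv:2612.08871.
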